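\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\kk}{{\bf k}}
\newcommand{\mm}{{\bf m}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Ix}{I_{\X}}
\newcommand{\popo}{\mathbb{P}^1 \times \mathbb{P}^1}
\newcommand{\pnk}{\mathbb{P}^{n_1} \times \cdots \times \mathbb{P}^{n_k}}
\newcommand{\ua}{\underline{a}}
\newcommand{\ub}{\underline{b}}
\newcommand{\ud}{\underline{d}}
\newcommand{\ul}{\underline{l}}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}

\title[Newton Bases and ACM Sets of Points]{Newton Bases and the Hilbert
Functions of ACM Sets of Points in $\pnk$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
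Van Tuyl proved that taking first differences matches the Hilbert functions of
arithmetically Cohen-Macaulay (ACM) sets of points in $\pnk$ with those of
multi-graded artinian quotients. We give a short, self-contained proof, valid
over any infinite field. The coordinate ring is treated as a module over a
polynomial ring in $k$ variables, and for a staircase of points Newton
interpolation gives a basis of this module. The same basis recovers the
classification and the graded Betti numbers of ACM sets of points in $\popo$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\X$ be a finite set of points in $\pnk$, with $\N^k$-graded coordinate ring
$R/\Ix$ and Hilbert function $H_{\X}$. This ring has dimension $k$, and $\X$ is
called arithmetically Cohen-Macaulay (ACM) when its depth is $k$ as well. For
$k=1$ the condition is automatic, and the possible Hilbert functions were found
in \cite{GeMaRo,GeGrRo}. Van Tuyl \cite[Theorem 3.11]{VT} settled the ACM case
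for every $k$: the functions that occur are those whose first difference is the
Hilbert function of an $\N^k$-graded artinian quotient. The purpose of this
paper is to give a simpler proof of that theorem.

In \cite{VT}, necessity rests on a regular sequence of prescribed multi-degrees.
It is built one form at a time, using the growth results of \cite{VT2}, primary
decomposition, and unmixedness; the account in \cite{GVT} relies on the same
sequence. For sufficiency, a monomial ideal is lifted to an ideal $I$ of $R$.
That $R/I$ is Cohen-Macaulay with the right artinian reduction is taken from
Migliore and Nagel \cite{MN}, who lift the Taylor resolution and apply the
Buchsbaum-Eisenbud exactness criterion. Lifting a primary decomposition then
shows that $I$ is radical, and a multi-graded Nullstellensatz identifies $I$
with an ideal of points.

This lifting, also called distraction, appears in Hartshorne \cite{Ha} and in
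\cite{GeGrRo}, and parts of its theory have since been streamlined. Bigatti,
Conca, and Robbiano \cite[Section 2]{BCR} obtain the standard graded Hilbert
function of a distraction by linear algebra, and prove radicality through
irreducible components. In affine space the ideal of a staircase of points is
found through irreducible components in \cite[Proposition 3.19]{DHRS}, and by a
Gr\"obner basis argument in \cite[Section 3]{Stair}. A proof of Van Tuyl's
theorem along these lines has three things to verify: the Hilbert function of
the lifted ideal, its equality with an ideal of points, and the Cohen-Macaulay
property.

We instead work throughout over the subring $T=\kk[x_{1,0},\ldots,x_{k,0}]$.
Evaluation at the points embeds $R/\Ix$ in $T^{|\X|}$, so by a textbook criterion
$\X$ is ACM exactly when $R/\Ix$ is free over $T$. Necessity follows by counting
basis elements. For sufficiency we start from the points rather than from an
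ideal. One triangularity argument (Proposition \ref{staircase}) gives a
$T$-basis of their coordinate ring, and this replaces all three verifications.
The proof uses no lifted resolution, primary decomposition, or Nullstellensatz,
and no result of \cite{MN,VT,VT2}. The field need not be algebraically closed or
of characteristic zero.

The ingredients are classical. Our points and forms are those of
\cite{Ha,GeGrRo,VT}, and their vanishing pattern \eqref{triangular} is already
used in \cite{GeGrRo,VT}. Over a field, the triangularity argument is the usual
proof that interpolation on a lower set has a unique solution (see \cite{DF}).
For ACM sets with $k=2$, the ring $T$ serves as a Noether normalization in
\cite{LLHNN}, where this is deduced from Van Tuyl's regular sequence. Our
contribution is to carry out evaluation and interpolation with coefficients in
$T$, and to observe that this proves both halves of the theorem.

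Section 2 fixes notation and recalls two standard lemmas, and Section 3 contains
the proof. In the last two sections we apply Proposition \ref{staircase} to
reprove the two theorems of \cite{VT} on $\popo$.

\section{Preliminaries: Hilbert functions, lower sets, free modules}

Let $\kk$ be an infinite field. Give
$R=\kk[x_{i,j} \mid 1\leq i\leq k,\ 0\leq j\leq n_i]$ the $\N^k$-grading in
which $\deg x_{i,j}$ is the $i^{th}$ unit vector $e_i$, and let $\mm$ be the
ideal generated by the variables. We abbreviate $t_i:=x_{i,0}$ and
$(t):=(t_1,\ldots,t_k)$, and set
\[
T:=\kk[t_1,\ldots,t_k],\qquad
S:=\kk[x_{i,j}\mid 1\leq i\leq k,\ 1\leq j\leq n_i]\cong R/(t).
\]
The monomials of $S$ are written $x^{\ua}$, where $\ua=(a_{i,j})\in\N^n$ and
$n=n_1+\cdots+n_k$. They form a $T$-basis of $R$. Tuples are compared
coordinatewise, and $M\subseteq\N^n$ is a {\it lower set} if $\ua\leq\ub\in M$
implies $\ua\in M$.

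Homogeneous always means $\N^k$-homogeneous. An {\it $\N^k$-graded artinian
quotient} of $S$ is a ring $S/J$ with $J$ homogeneous and
$0<\dim_{\kk}S/J<\infty$. A set of points $\X\subseteq\pnk$ is a finite,
non-empty set of $\kk$-rational points, and $\Ix=\bigcap_{P\in\X}I_P$. Since
$\dim R/\Ix=k$, the set $\X$ is ACM precisely when $\mm$ contains a regular
sequence of length $k$ on $R/\Ix$.

For a graded ring $A$ put $H_A(\ud):=\dim_{\kk}A_{\ud}$, and let
$H_{\X}:=H_{R/\Ix}$. A function $H:\N^k\to\N$, extended by zero to
$\mathbb{Z}^k$, has {\it first difference}
\[
\Delta H(\ud):=\sum_{\ul\in\{0,1\}^k}(-1)^{l_1+\cdots+l_k}H(\ud-\ul).
\]
On the series $\sum H(\ud)z^{\ud}$, the operator $\Delta$ is multiplication by
$\prod_i(1-z_i)$, the inverse of the Hilbert series of $T$. Hence $\Delta H$
determines $H$. Moreover, if $A$ has a finite homogeneous $T$-basis $B$, then
\begin{equation}\label{count}
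\Delta H_A(\ud)=\#\{F\in B\mid \deg F=\ud\}=H_{A/(t)A}(\ud).
\end{equation}

We need two textbook facts: Macaulay's basis theorem, and the freeness criterion
usually named after Hironaka (see \cite[Theorem 15.3]{E} and
\cite[Section 3]{St}). Their standard proofs are included for completeness.

\begin{lemma}\label{macaulay}
For every ideal $J\subseteq S$ there is a lower set $M$ such that the monomials
$x^{\ua}$ with $\ua\in M$ form a $\kk$-basis of $S/J$.
\end{lemma}

\begin{proof}
Fix a term order and take the monomials that are not the leading monomial of any
element of $J$. They are closed under taking divisors, they are independent
modulo $J$, and they span $S/J$ by induction along the term order.
\end{proof}

\begin{lemma}\label{hironaka}
Let $I\subseteq\mm$ be a homogeneous ideal such that $A=R/I$ is a finitely
generated $T$-module. Then $\mm$ contains a regular sequence of length $k$ on $A$
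if and only if $A$ has a finite homogeneous $T$-basis.
\end{lemma}

\begin{proof}
If $A$ is free, then $t_1,\ldots,t_k$ is such a sequence. Conversely, let
$f_1,\ldots,f_k\in\mm$ be regular on $A$, and put $A_j=A/(f_1,\ldots,f_j)A$. The
module $\Tor^T_i(A_j,\kk)$ is the $i^{th}$ Koszul homology of $t_1,\ldots,t_k$ on
$A_j$. So it vanishes for $i>k$, and it is killed by $I+(t)$, which contains a
power of $\mm$ because $\dim_{\kk}A/(t)A<\infty$. Thus the second map in the
exact sequence
\[
\Tor^T_{j+1}(A_j,\kk)\longrightarrow\Tor^T_j(A_{j-1},\kk)
\stackrel{f_j}{\longrightarrow}\Tor^T_j(A_{j-1},\kk)
\]
is nilpotent. If the left term vanishes, this map is also injective, so the
middle term vanishes. Taking $j=k,\ldots,1$ gives $\Tor_1^T(A,\kk)=0$. By the
graded Nakayama lemma, homogeneous lifts of a homogeneous $\kk$-basis of
$A/(t)A$ then form a $T$-basis of $A$.
\end{proof}

\section{Newton bases and the Hilbert functions of ACM sets}

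Let $\X\subseteq\pnk$ be a set of points. As $\kk$ is infinite, for each $i$
some form of degree $e_i$ vanishes at no point of $\X$. A linear change of
coordinates in each factor, which affects neither $H_{\X}$ nor the ACM property,
turns this form into $t_i$. We therefore assume from now on that all points have
the shape
\[
P=[1:p_{1,1}:\cdots:p_{1,n_1}]\times\cdots\times[1:p_{k,1}:\cdots:p_{k,n_k}].
\]
The ideal $I_P$ is generated by the forms $x_{i,j}-p_{i,j}t_i$, so it is the
kernel of the $T$-algebra map
\[
\varphi_P:R\longrightarrow T,\qquad x_{i,j}\longmapsto p_{i,j}t_i .
\]

\begin{proposition}\label{free}
The set $\X$ is ACM if and only if $R/\Ix$ has a finite homogeneous $T$-basis.
\end{proposition}

\begin{proof}
The maps $\varphi_P$ with $P\in\X$ embed $R/\Ix$ in the noetherian $T$-module
$T^{|\X|}$. So $R/\Ix$ is finitely generated over $T$, and Lemma \ref{hironaka}
applies.
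\end{proof}

We next construct sets of points for which a basis can be written down. For each
variable $x_{i,j}$ of $S$, fix distinct scalars $c_{i,j,0},c_{i,j,1},\ldots$,
called the {\it nodes}. For $\ua\in\N^n$, let $P_{\ua}$ be the point with
coordinates $p_{i,j}=c_{i,j,a_{i,j}}$, write
$\varphi_{\ua}:=\varphi_{P_{\ua}}$, and define the {\it Newton form}
\[
F_{\ua}:=\prod_{i,j}\ \prod_{0\leq l<a_{i,j}}(x_{i,j}-c_{i,j,l}\,t_i).
\]
It is homogeneous of the same degree as $x^{\ua}$, and $F_{\ua}-x^{\ua}$ is a
$T$-linear combination of proper divisors of $x^{\ua}$. The change from
monomials to Newton forms is thus unitriangular, so the $F_{\ua}$ are a
$T$-basis of $R$. The map $\varphi_{\ub}$ kills the factor
$x_{i,j}-c_{i,j,l}\,t_i$ exactly when $l=b_{i,j}$. Hence
\begin{equation}\label{triangular}
\varphi_{\ub}(F_{\ua})\neq0\quad\Longleftrightarrow\quad\ua\leq\ub .
\end{equation}
The {\it staircase} of a finite, non-empty lower set $M$ is the set of distinct
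points $\X_M:=\{P_{\ub}\mid\ub\in M\}$.

\begin{proposition}\label{staircase}
We have $I_{\X_M}=\bigoplus_{\ua\notin M}TF_{\ua}$. Consequently, the $F_{\ua}$
with $\ua\in M$ form a homogeneous $T$-basis of $R/I_{\X_M}$.
\end{proposition}

\begin{proof}
Write $G\in R$ as $\sum g_{\ua}F_{\ua}$ with $g_{\ua}\in T$. For $\ub\in M$,
\eqref{triangular} gives
\[
\varphi_{\ub}(G)=\sum_{\ua\leq\ub}g_{\ua}\,\varphi_{\ub}(F_{\ua}),
\]
and every index in this sum lies in $M$. If $g_{\ua}=0$ for all $\ua\in M$, all
these sums vanish, so $G\in I_{\X_M}$. Otherwise, choose $\ub\in M$ minimal with
$g_{\ub}\neq0$. Then $\varphi_{\ub}(G)=g_{\ub}\,\varphi_{\ub}(F_{\ub})\neq0$, so
$G\notin I_{\X_M}$.
\end{proof}

The main theorem is now a matter of counting basis elements.

\begin{theorem}[{\cite[Theorem 3.11]{VT}}]\label{main}
For a function $H:\N^k\to\N$, the following are equivalent:
\begin{enumerate}
\item[$(i)$] $H=H_{\X}$ for some ACM set of distinct points $\X\subseteq\pnk$.
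\item[$(ii)$] $\Delta H=H_{S/J}$ for some $\N^k$-graded artinian quotient $S/J$
of $S$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume $(i)$. By Proposition \ref{free}, $A=R/\Ix$ has a finite homogeneous
$T$-basis. So $A/(t)A$ is an $\N^k$-graded artinian quotient of $R/(t)\cong S$,
and its Hilbert function is $\Delta H$ by \eqref{count}.

Assume $(ii)$. Lemma \ref{macaulay} gives a finite, non-empty lower set $M$ with
\[
\#\{\ua\in M\mid\deg x^{\ua}=\ud\}=H_{S/J}(\ud)=\Delta H(\ud)
\quad\text{for all }\ud .
\]
By Proposition \ref{staircase}, $R/I_{\X_M}$ has a homogeneous $T$-basis with
this many elements of degree $\ud$. So $\X_M$ is ACM, and
$\Delta H_{\X_M}=\Delta H$ by \eqref{count}. Therefore $H_{\X_M}=H$.
\end{proof}

\begin{remark}
Computing $H_{\X_M}$ alone would not have been enough, since an ACM set and a
non-ACM set can share a Hilbert function \cite[Examples 3.3 and 3.4]{GVT}. Taking
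coefficients in $T$ is what lets Proposition \ref{staircase} give the ACM
property as well.
\end{remark}

\section{Staircases in $\popo$}

In $\popo$ every ACM set is a staircase, and this leads to the two
characterizations in \cite[Theorem 4.8]{VT}. The one by Hilbert functions is due
to Giuffrida, Maggioni, and Ragusa \cite{GuMaRa}.

Write $(p,q)$ for $[1:p]\times[1:q]$, and $S=\kk[x,y]$. Let $p_1,\ldots,p_h$ and
$q_1,\ldots,q_r$ be the distinct first and second coordinates of the points of
$\X$. Say $p_l$ occurs in $\alpha_l$ points and $q_l$ in $\beta_l$ points, with
labels chosen so that $\alpha=(\alpha_1,\ldots,\alpha_h)$ and
$\beta=(\beta_1,\ldots,\beta_r)$ are weakly decreasing. The conjugate partition
$\alpha^*$ has entries $\alpha^*_j=\#\{l\mid\alpha_l\geq j\}$, so that
\begin{equation}\label{conjugate}
\alpha_1^*+\cdots+\alpha_j^*=\sum_{l=1}^h\min(\alpha_l,j).
\end{equation}

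\begin{theorem}\label{p1p1}
For a set of points $\X\subseteq\popo$, the following are equivalent:
\begin{enumerate}
\item[$(i)$] $\X$ is ACM.
\item[$(ii)$] $\Delta H_{\X}=H_{S/J}$ for some $\N^2$-graded artinian quotient
$S/J$.
\item[$(iii)$] $\alpha^*=\beta$.
\item[$(iv)$] $\X$ is the staircase of
$M=\{(a,b)\in\N^2\mid a<h,\ b<\alpha_{a+1}\}$, for sequences of nodes beginning
with $p_1,\ldots,p_h$ and $q_1,\ldots,q_r$.
\end{enumerate}
\end{theorem}

\begin{proof}
Section 3 gives $(iv)\Rightarrow(i)\Rightarrow(ii)$.

Assume $(ii)$. The number $H_{\X}(i,j)$ is the dimension of the space of
functions on $\X$ given by polynomials of degree at most $i$ in $x$ and at most
$j$ in $y$. If $i\geq h-1$, Lagrange interpolation in $x$ lets us prescribe such
a polynomial independently on each of the lines $x=p_l$. So
$H_{\X}(i,j)=\sum_l\min(\alpha_l,j+1)$ for $i\geq h-1$. By \eqref{conjugate} and
symmetry,
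\[
\sum_{i\geq0}\Delta H_{\X}(i,j)=\alpha^*_{j+1}
\qquad\text{and}\qquad
\sum_{j\geq0}\Delta H_{\X}(i,j)=\beta^*_{i+1}.
\]
Since $S$ has one monomial in each degree, Lemma \ref{macaulay} shows that
$\Delta H_{\X}$ is the indicator function of a finite lower set in $\N^2$, that
is, of a Ferrers diagram. Its column lengths $\alpha^*$ are conjugate to its row
lengths $\beta^*$, which is $(iii)$.

Assume $(iii)$. We use the count familiar from the Gale-Ryser theorem. For
$j\leq r$, the number of points of $\X$ with second coordinate among
$q_1,\ldots,q_j$ is $\beta_1+\cdots+\beta_j=\sum_l\min(\alpha_l,j)$. The line
$x=p_l$ contains at most $\min(\alpha_l,j)$ of them, and hence exactly that many.
Taking $j=\alpha_l$ shows that the points of $\X$ on this line are
$(p_l,q_1),\ldots,(p_l,q_{\alpha_l})$, which is $(iv)$.
\end{proof}

\section{The Betti numbers of staircases in $\popo$}

The Newton forms also make the resolution of $\Ix$ explicit. Its shifts were
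read from $\Delta H_{\X}$ in \cite{GuMaRa} and from $\alpha$ in \cite{VT}. The
argument below is the usual one for a monomial ideal in two variables. Set
$\alpha_{h+1}:=0$ and $D:=\{l\mid 1\leq l\leq h,\ \alpha_l>\alpha_{l+1}\}$.

\begin{theorem}[{\cite[Theorem 5.1]{VT}}]
If $\X\subseteq\popo$ is ACM, then $\Ix$ has the minimal free resolution
\[
0\longrightarrow\bigoplus_{l\in D}R(-l,-\alpha_l)\longrightarrow
R(0,-\alpha_1)\oplus\bigoplus_{l\in D}R(-l,-\alpha_{l+1})
\longrightarrow\Ix\longrightarrow0 .
\]
\end{theorem}

\begin{proof}
Write $\X=\X_M$ as in Theorem \ref{p1p1}. The minimal elements of
$\N^2\setminus M$ are $(0,\alpha_1)$ and the pairs $(l,\alpha_{l+1})$ with
$l\in D$. List them as $(a_0,b_0),\ldots,(a_m,b_m)$, with $a_0<\cdots<a_m$ and
$b_0>\cdots>b_m$. Put $U_a:=F_{(a,0)}$ and $W_b:=F_{(0,b)}$, so that
$F_{(a,b)}=U_aW_b$. Since $F_{\ua}$ divides $F_{\ub}$ when $\ua\leq\ub$,
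Proposition \ref{staircase} shows that the forms $G_u:=U_{a_u}W_{b_u}$ generate
$\Ix$. In the free module with basis $\varepsilon_u\mapsto G_u$ we have the
syzygies
\[
\sigma_u:=\frac{W_{b_{u-1}}}{W_{b_u}}\,\varepsilon_u
-\frac{U_{a_u}}{U_{a_{u-1}}}\,\varepsilon_{u-1},\qquad 1\leq u\leq m .
\]
Their degrees $(a_u,b_{u-1})$ are the pairs $(l,\alpha_l)$ with $l\in D$. They
are independent over $R$, because their last non-zero entries lie in different
positions.

Suppose $g_0G_0+\cdots+g_uG_u=0$ with $g_u\neq0$, so that $u\geq1$. The form
$W_{b_{u-1}}$ divides $G_0,\ldots,G_{u-1}$ and is coprime to $U_{a_u}$. Hence
$W_{b_{u-1}}/W_{b_u}$ divides $g_u$, and subtracting a multiple of $\sigma_u$
shortens the relation. By induction the $\sigma_u$ generate all syzygies. Their
entries lie in $\mm$, so the resolution is minimal.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCR} A.M. Bigatti, A. Conca, L. Robbiano, Generic initial ideals and
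distractions. Comm. Algebra {\bf 33} (2005), 1709--1732. arXiv:math/0308004.

\bibitem{DHRS} E. Dimitrova, Q. He, L. Robbiano, B. Stigler, Small Gr\"obner
fans of ideals of points. arXiv:1704.03680.

\bibitem{DF} N. Dyn, M.S. Floater, Multivariate polynomial interpolation on
lower sets. J. Approx. Theory {\bf 177} (2014), 34--42.

\bibitem{E} D. Eisenbud, {\it Commutative Algebra with a View Toward Algebraic
Geometry}. Springer, 1995.

\bibitem{Stair} Finite point sets with invariant Gr\"obner staircases. Preprint
(2026). arXiv:2612.36666.

\bibitem{GeGrRo} A.V. Geramita, D. Gregory, L. Roberts, Monomial ideals and
points in projective space. J. Pure Appl. Algebra {\bf 40} (1986), 33--62.

\bibitem{GeMaRo} A.V. Geramita, P. Maroscia, L. Roberts, The Hilbert function of
a reduced $k$-algebra. J. London Math. Soc. (2) {\bf 28} (1983), 443--452.

\bibitem{GuMaRa} S. Giuffrida, R. Maggioni, A. Ragusa, On the postulation of
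$0$-dimensional subschemes on a smooth quadric. Pacific J. Math. {\bf 155}
(1992), 251--282.

\bibitem{GVT} E. Guardo, A. Van Tuyl, ACM sets of points in multiprojective
space. Collect. Math. {\bf 59} (2008), 191--213. arXiv:0707.3138.

\bibitem{Ha} R. Hartshorne, Connectedness of the Hilbert scheme. Publ. Math.
I.H.\'E.S. {\bf 29} (1966), 5--48.

\bibitem{LLHNN} T.N.K. Linh, L.N. Long, N.T. Hoa, N.T.P. Nhi, P.T.T. Nhan, The
K\"ahler different of a set of points in $\mathbb{P}^m\times\mathbb{P}^n$.
arXiv:2107.02231.

\bibitem{MN} J. Migliore, U. Nagel, Lifting monomial ideals. Comm. Algebra
{\bf 28} (2000), 5679--5701. arXiv:math/9907045.

\bibitem{St} R.P. Stanley, Hilbert functions of graded algebras. Adv. Math.
{\bf 28} (1978), 57--83.

\bibitem{VT2} A. Van Tuyl, The border of the Hilbert function of a set of points
in $\pnk$. J. Pure Appl. Algebra {\bf 176} (2002), 223--247. arXiv:math/0112185.

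\bibitem{VT} A. Van Tuyl, The Hilbert functions of ACM sets of points in $\pnk$.
J. Algebra {\bf 264} (2003), 420--441. arXiv:math/0112186.

\end{thebibliography}

\end{document}
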